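\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Def}{Def}

\begin{document}
\title[Camassa-Holm as Euler on a complete manifold]{The Camassa-Holm equation as an incompressible Euler equation on a complete manifold: existence and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
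Gallou\"et and Vialard embedded the Camassa-Holm equation, and more generally the $H^{\Div}$ geodesic equation of a closed manifold $M$, in the incompressible Euler equation on the cone over $M$. The cone is incomplete and the preserved density is singular at its apex. We determine when the singularity can be removed. The Camassa-Holm equation embeds linearly in the Euler equation of a complete six-dimensional manifold, for the Riemannian volume, and its solutions lift to flows of volume preserving diffeomorphisms. This is optimal in two respects. No embedding in a complete manifold has finite energy, and in particular there is no embedding in a closed manifold. If $\dim M\geq2$, every embedding contains a part that fibres over the cone, and its target is never complete.
\end{abstract}
\maketitle

\section{Introduction}

Arnold \cite{Arnold} interpreted ideal incompressible fluids as geodesics on the group of volume preserving diffeomorphisms. The Camassa-Holm (CH) equation \cite{CH},
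\begin{equation}\label{CH}
\partial_tm+um'+2u'm=0,\qquad m=u-\tfrac14u'',
\end{equation}
is likewise a geodesic equation, for an $H^1$ metric on the diffeomorphism group of the circle \cite{Kouranbaeva}. Gallou\"et and Vialard \cite{GV} turned this analogy into an inclusion. If $u$ solves \eqref{CH}, then the field $(u,\frac r2u')$, written in polar coordinates, solves the Euler equation on $\R^2\setminus\{0\}$ for the density $r^{-4}$. Their construction applies to the $H^{\Div}$ metric of any closed manifold $M$, with the punctured plane replaced by the cone $\mathcal C(M)=(M\times\R_+^*,\,r^2g+\ud r^2)$.

The fluid obtained in this way lives on a singular space. One would prefer a closed manifold, or at least a complete one, with its own volume. In this article we decide when that is possible.

\subsection{Contributions}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d$. For a vector field $u$ and a $1$-form $n$, set
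\[
Au=u^\flat-\tfrac14\,\ud\Div u,\qquad \D_un=\Lie_un+(\Div u)\,n .
\]
The operator $A$ is symmetric and invertible, with $A^{-1}n=n^\sharp+\frac14\nabla(1-\frac14\Delta)^{-1}\Div n^\sharp$. The $H^{\Div}$ equation is
\begin{equation}\label{Hdiv}
\partial_tu=B(u),\qquad B(u)=-A^{-1}\D_uAu .
\end{equation}
On the circle it is \eqref{CH}. Let $(N,G)$ be a connected Riemannian manifold without boundary, carrying a smooth positive measure $\mu$. The Euler equation on $N$ is
\begin{equation}\label{Euler}
\partial_tX+\nabla_XX=-\nabla p,\qquad \Div_\mu X=0 .
\end{equation}

\begin{definition}
A \emph{morphism} is a continuous linear map $U:\Vect(M)\to\Vect(N)$ such that, for every $u$, one has $\Div_\mu Uu=0$ and $UB(u)+\nabla_{Uu}Uu$ is a gradient. It is an \emph{embedding} if the vorticity map $u\mapsto\ud(Uu)^\flat$ is injective.
\end{definition}

A morphism sends solutions of \eqref{Hdiv} to solutions of \eqref{Euler}. On the circle, local existence for \eqref{CH} shows that every continuous linear map with this property is a morphism. For an embedding, a path $u(t)$ solves \eqref{Hdiv} \emph{if and only if} $Uu(t)$ solves \eqref{Euler}. Injectivity of $U$ alone would be too weak a requirement, because on an open manifold any path of gradients of harmonic functions solves \eqref{Euler}. The map of \cite{GV} is an embedding.

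\begin{theorem}[CH on a complete manifold]\label{ThA}
There are a complete metric on $N=\mathbb T^2\times\R^4$ and an embedding $U$ of the Camassa-Holm equation in the Euler equation of $N$, for the Riemannian volume. It is a differential operator of order two along a projection $N\to S_1$. For every smooth solution $u$, the flow of $Uu$ exists as long as $u$ does. It consists of volume preserving diffeomorphisms of $N$, and it covers the flow of $(u,\frac r2u')$ on the cone.
\end{theorem}

If the statement on the flow is dropped, one can take instead a complete manifold of dimension five, or one of dimension six with bounded geometry (Proposition \ref{Variants}). All these solutions have infinite energy, and this cannot be avoided.

\begin{theorem}[No finite energy]\label{ThB}
Let $M=S_1$, let $N$ be complete and let $1\leq p<\infty$. If a morphism satisfies $Uu\in L^p(\mu)$ for all $u$, then $\ud(Uu)^\flat=0$ for all $u$ of zero mean. In particular $U$ is not an embedding.
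\end{theorem}

In higher dimensions the cone itself is forced, with no growth assumption.

\begin{theorem}[Rigidity of the cone]\label{ThC}
Let $d\geq2$, and let $U$ be a morphism such that $\ud(Uu)^\flat\neq0$ for some $u$ that is $L^2$-orthogonal to the Killing fields. Then a nonempty open subset of $N$ admits a Riemannian submersion onto an open subset of $\mathcal C(M)$, and $N$ is not complete.
\end{theorem}

\begin{corollary}[Closed manifolds]\label{Closed}
For any $d\geq1$, a morphism into a closed manifold factors through the $L^2$-orthogonal projection onto the Killing fields of $M$. It therefore sends every solution to a steady flow.
\end{corollary}

Thus \emph{the $H^{\Div}$ equation embeds in the Euler equation of a complete manifold if and only if $\dim M=1$, and it never embeds in that of a closed manifold.}

\subsection{Link to previous works}
The closest result is due to Natale and Vialard \cite{NV}. They replaced the singular density of \cite{GV} by a Riemannian volume, using the metric $r^2g+\ud r^2+r^{-2(d+3)}\ud y^2$. As they point out, this metric is incomplete and its curvature is singular at the apex. The question of which right-invariant metrics embed in an Euler equation is raised in \cite{Forest}. We know of no earlier embedding of CH in a complete manifold, and of no earlier obstruction.

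Our definition is modelled on Tao's \cite{Tao}. He proved that a homogeneous quadratic equation on $\R^n$ embeds linearly in the Euler equation of some closed manifold if and only if it conserves a positive definite quadratic form; see \cite{TdL} for dynamical consequences. Since \eqref{Hdiv} conserves the $H^{\Div}$ norm, Corollary \ref{Closed} shows that this criterion fails in infinite dimensions. Finite-time blow-up for Euler on $\mathbb T^3$ has recently been obtained by other means, see \cite{ABC} and the references there. Corollary \ref{Closed} says that wave breaking cannot be transferred to a closed manifold by a linear map.

Several devices in our construction come from \cite{Tao}: the ansatz $f\,\ud y$ with $f$ a transported scalar, the recovery of a metric from a Gram matrix, and the adjustment of the volume by a warped factor. The auxiliary circle in Section \ref{SecMain} plays a role similar to that of Nash's twists \cite{Nash}.

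\subsection{Plan of the paper}
Section \ref{SecLift} reduces the embedding problem for CH to a choice of metric, and Section \ref{SecComplete} makes that choice. Section \ref{SecVort} shows that the vorticity of any morphism depends singularly on finitely many points of $M$, which move with the velocity $u$. Theorem \ref{ThB} and Corollary \ref{Closed} are deduced in Section \ref{SecObs}. Theorem \ref{ThC} is proved in the appendix.

\subsection{Notations}
\begin{itemize}
\item $S_1$ is a circle of arbitrary length. By scaling, this covers all choices of positive coefficients in the $H^1$ metric.
\item Vector fields and forms are smooth unless stated otherwise. Spaces of them carry the topology of $C^\infty$ convergence on compact sets.
\item $\langle\xi,n\rangle=\int_Mn(\xi)\,\ud\!\vol$. The pairing extends to distributional vector fields $\xi$.
\item $\Def\xi$ is the symmetric part of $\nabla\xi$. Killing fields are the solutions of $\Def\xi=0$. They are smooth by elliptic regularity.
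\end{itemize}

\section{The momentum as a transported scalar}\label{SecLift}

In this section and the next, $M=S_1$, and $u,u',m$ are evaluated at a variable $\theta\in S_1$.

\begin{lemma}\label{Lift}
Let $(P,G)$ be a Riemannian manifold with a surjective submersion $(\theta,s,y):P\to S_1\times\R^2$ and two smooth functions $a,b$. Define $X_u$ by
\begin{equation}\label{Ansatz}
X_u^\flat=f\,\ud y+\ud(au+bu'),\qquad f=e^{2s}m,
\end{equation}
and assume that, for all $u$,
\begin{equation}\label{Kin}
\ud\theta(X_u)=u,\qquad \ud s(X_u)=u',\qquad \ud y(X_u)=f .
\end{equation}
Then $X_{B(u)}+\nabla_{X_u}X_u$ is a gradient, and $u\mapsto\ud X_u^\flat$ is injective.
\end{lemma}

\begin{proof}
Write $X=X_u$ and $\Phi=au+bu'$, and let a dot denote the variation in the direction $B(u)$. By \eqref{Kin}, $\dot f+Xf=e^{2s}(\dot m+um'+2u'm)=0$. Hence
\[
\dot X^\flat+\Lie_XX^\flat=f\,\ud f+\ud(\dot\Phi+X\Phi)
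\]
is exact. Since $(\nabla_XX)^\flat=\Lie_XX^\flat-\frac12\ud|X|^2$, the first claim follows. The second holds because the coefficient of $\ud s\wedge\ud y$ in $\ud X^\flat=\ud f\wedge\ud y$ is $2e^{2s}m$.
\end{proof}

Using $u''=4u-4m$, we can rewrite \eqref{Ansatz} as
\begin{equation}\label{Eta}
X_u^\flat=u\,\eta_0+u'\eta_1+f\eta_2,
\end{equation}
where
\[
\eta_0=\ud a+4b\,\ud\theta,\qquad\eta_1=\ud b+a\,\ud\theta,\qquad\eta_2=\ud y-k\,\ud\theta,\qquad k=4be^{-2s}.
\]
The radius of the cone is $r=e^{s/2}$, so that \eqref{Kin} gives $\ud r(X_u)=\frac r2u'$. The task is to choose a metric for which $s=-\infty$ lies at infinite distance.

\section{The Camassa-Holm equation on a complete manifold}\label{SecComplete}

\subsection{Proof of Theorem \ref{ThA}}\label{SecMain}
Let $P=S_1\times\R^3\times(\R/2\pi\mathbb Z)$, with coordinates $(\theta,s,y,q,\beta)$, and put
\[
b=s+\sin\beta,\qquad a=qe^{-s}+\cos\beta-ky .
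\]
We look for functions $\chi,\omega_0,\omega_1$ such that the fields
\[
Y_0=\partial_\theta+\chi\,\partial_q+\omega_0\,\partial_\beta,\qquad Y_1=\partial_s+\omega_1\partial_\beta,\qquad Y_2=\partial_y
\]
are dual to $\eta_0,\eta_1,\eta_2$ for some metric. This requires the matrix $\Gamma_{ij}=\eta_i(Y_j)$ to be symmetric and positive definite.

\smallskip\noindent\textbf{The Gram matrix.}
One has $\Gamma_{02}=\Gamma_{20}=-k$, $\Gamma_{12}=\Gamma_{21}=0$ and $\Gamma_{22}=1$. For $i,j\in\{0,1\}$ one has $\Gamma_{ij}=C_{ij}+t_i\omega_j$, where
\[
C=\begin{pmatrix}\chi e^{-s}+4b&-qe^{-s}-y\,\partial_sk\\ a&1\end{pmatrix},\qquad
t=(\partial_\beta a,\partial_\beta b)=\big(-\sin\beta-4ye^{-2s}\cos\beta,\ \cos\beta\big).
\]
The vector $t$ never vanishes. The function
\[
c=\tfrac12(C_{01}+C_{10})=\tfrac12\big(\cos\beta-y(k+\partial_sk)\big)
\]
does not depend on $q$. Choose $\chi=e^s(k^2-4b+2c^2+\frac12)$, a function of $(s,y,\beta)$ only. For $v=(v_0,v_1)$,
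\[
v^TCv=k^2v_0^2+\tfrac12|v|^2+\tfrac12(2cv_0+v_1)^2\geq k^2v_0^2+\tfrac12|v|^2 .
\]
Next choose
\[
\omega'=\frac{C_{10}-C_{01}}{|t|^2}\,(-t_1,t_0),\qquad (\omega_0,\omega_1)=\omega'+(1+|\omega'|^2)\,t .
\]
Then $t_0\omega_1-t_1\omega_0=C_{10}-C_{01}$, so $\Gamma$ is symmetric. Moreover,
\[
(t\cdot v)(\omega\cdot v)=(t\cdot v)(\omega'\cdot v)+(1+|\omega'|^2)(t\cdot v)^2\geq-\frac{(\omega'\cdot v)^2}{4(1+|\omega'|^2)}\geq-\tfrac14|v|^2 .
\]
Altogether,
\begin{equation}\label{Gram}
\sum_{i,j=0}^2\Gamma_{ij}v_iv_j\geq\tfrac14(v_0^2+v_1^2)+(v_2-kv_0)^2 .
\end{equation}

\smallskip\noindent\textbf{The metric.}
Since $\Gamma$ is invertible, $TP$ is the direct sum of $\operatorname{span}(Y_0,Y_1,Y_2)$ and $\mathcal V=\bigcap_i\ker\eta_i$. Define $G$ by declaring these two bundles orthogonal, setting $G(Y_i,Y_j)=\Gamma_{ij}$, and using on $\mathcal V$ the restriction of the flat product metric. Then $Y_i^\flat=\eta_i$. By \eqref{Eta}, $X_u=uY_0+u'Y_1+fY_2$, so \eqref{Kin} holds and Lemma \ref{Lift} applies.

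Write the velocity of a unit speed curve as $\sum v_iY_i+v'$ with $v'\in\mathcal V$. By \eqref{Gram}, $|v_0|,|v_1|\leq2$ and $|v_2|\leq1+2|k|$. Hence
\[
|\dot s|\leq3,\qquad|\dot y|\leq2+2|k|,\qquad|\dot q|\leq1+2|\chi| .
\]
The function $k$ depends only on $(s,\beta)$, and $\chi$ only on $(s,y,\beta)$. So $s$, then $y$, then $q$ are bounded on every ball, and $G$ is complete.

\smallskip\noindent\textbf{Incompressibility.}
For the volume of $G$,
\[
\Div X_u=u\Div Y_0+u'(1+\Div Y_1)+f\Div Y_2=\gamma(X_u),
\]
where $\gamma$ is the $1$-form that vanishes on $\mathcal V$ and takes the values $\Div Y_0$, $1+\Div Y_1$, $\Div Y_2$ on $Y_0,Y_1,Y_2$. On $N=P\times\R$, with last coordinate $w$, set
\[
G_N=G+(\ud w+w\gamma)^2,\qquad Uu=X_u-w\,\gamma(X_u)\,\partial_w .
\]
The volume of $G_N$ is $\vol_G\wedge\,\ud w$, so $\Div Uu=0$. The form $(Uu)^\flat$ is the pull-back of $X_u^\flat$, and \eqref{Kin} still holds. By Lemma \ref{Lift}, $U$ is an embedding. A unit speed curve of given length and origin projects into a compact subset of $P$, and so satisfies $|\dot w|\leq1+\mathrm{const}\cdot|w|$. Hence $G_N$ is complete.

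\smallskip\noindent\textbf{The flow.}
The trajectories of $Uu$ satisfy
\[
\dot\theta=u,\qquad\dot s=u',\qquad\dot y=e^{2s}m,\qquad\dot q=\chi(s,y,\beta)\,u,\qquad\dot w=-\gamma(X_u)\,w,
\]
and $\beta$ ranges over a circle. On any compact time interval where $u$ is smooth, these equations bound $s,y,q,w$ in turn, forwards and backwards in time. So the flow consists of diffeomorphisms of $N$. They preserve the volume, and $(\theta,e^{s/2})$ follows the flow on the cone. \qed

\subsection{Dimension five and bounded geometry}

\begin{proposition}\label{Variants}
The Camassa-Holm equation embeds in the Euler equation, for the Riemannian volume, on each of the following complete manifolds.
\begin{enumerate}
\item $S_1\times\R^4$, with coordinates $(\theta,s,y,a,b)$ and metric
\[
\ud\theta^2+\ud s^2+\eta_2^2+e^{-2s}(\eta_0-\ud\theta+k\eta_2)^2+(\eta_1-\ud s)^2 .
\]
\item $S_1\times\R^5$, with a metric of positive injectivity radius whose curvature tensor is bounded together with each of its covariant derivatives.
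\end{enumerate}
\end{proposition}

\begin{proof}
We now use $a,b$ as coordinates. Given positive functions $h,\ell$ and a field $\Lambda$ of positive definite $2\times2$ matrices, put
\[
\nu_0=\eta_0-h^2\ud\theta+k\eta_2,\qquad\nu_1=\eta_1-\ell^2\ud s,\qquad
G=h^2\ud\theta^2+\ell^2\ud s^2+\eta_2^2+\sum(\Lambda^{-1})_{ij}\nu_i\nu_j .
\]
The volume density of $G$ is $h\ell(\det\Lambda)^{-1/2}$. Formula \eqref{Eta} becomes
\[
X_u^\flat=uh^2\ud\theta+u'\ell^2\ud s+(f-ku)\eta_2+u\nu_0+u'\nu_1 .
\]
This gives \eqref{Kin}. With $\Gamma=\Lambda+\diag(h^2+k^2,\ell^2)$, it also gives
\[
\ud a(X_u)=\Gamma_{00}u+\Gamma_{01}u'-kf-4bu,\qquad\ud b(X_u)=\Gamma_{10}u+\Gamma_{11}u'-au .
\]
Therefore $X_u$ preserves the density $e^{-s}$ provided that
\begin{equation}\label{DivFree}
\partial_a\Gamma_{i0}+\partial_b\Gamma_{i1}=0,\qquad i=0,1 .
\end{equation}

(1) Take $h=\ell=1$ and $\Lambda=\diag(e^{2s},1)$. The volume density is $e^{-s}$ and \eqref{DivFree} holds. Along a unit speed curve of given length, $s$ is bounded. Then $|\dot a|+|\dot b|+|\dot y|\leq\mathrm{const}\cdot(1+|a|+|b|)$, and completeness follows from Gronwall's lemma.

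(2) Let $\kappa=e^{2s}/4$, so that $b=\kappa k$. Set
\[
L=(e^{4s}+e^{-4s}+a^2+k^2)^{1/2},\qquad \omega=L^{-1}(e^{2s},e^{-2s},a,k)\in S^3 .
\]
With $v=(\omega_4,-\omega_3)$ and $D=\diag(1,\kappa)$, take
\[
h=L,\qquad\ell=\kappa L,\qquad\Lambda=L^2D\hat\Lambda D,\qquad\hat\Lambda=2I+6vv^T-\diag(\omega_4^2,0)\geq I .
\]
Then
\[
\Gamma=D\begin{pmatrix}3L^2+6k^2&-6ak\\-6ak&3L^2+6a^2\end{pmatrix}D,
\]
which satisfies \eqref{DivFree} because $\partial_b=\kappa^{-1}\partial_k$. The volume density of $G$ is $(\det\hat\Lambda)^{-1/2}$. Add a coordinate $w\in\R$ and the term $e^{-2s}\det\hat\Lambda\,\ud w^2$. The volume density becomes $e^{-s}$, and $u\mapsto(X_u,0)$ is an embedding.

Consider the coframe
\[
(\epsilon^0,\dots,\epsilon^5)=(L\,\ud\theta,\ \kappa L\,\ud s,\ \eta_2,\ L^{-1}\ud a,\ L^{-1}\ud k,\ e^{-s}\ud w).
\]
One has
\[
\frac{\nu_0}L=\epsilon^3+(\omega_1\omega_4-1)\epsilon^0+\omega_4\epsilon^2,\qquad
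\frac{\nu_1}{\kappa L}=\epsilon^4+(8\omega_2\omega_4-1)\epsilon^1+4\omega_2\omega_3\epsilon^0 .
\]
So the matrix of the metric in this coframe is a smooth positive definite function of $\omega$ on the whole compact sphere $S^3$. Since $\ud s=4\omega_2\epsilon^1$ and $\ud\epsilon^2=\epsilon^0\wedge\epsilon^4$, the coefficients of $\ud\log L$, $\ud\omega_i$ and $\ud\epsilon^i$ are polynomials in $\omega$. The components of the curvature and of its covariant derivatives are therefore smooth functions on $S^3$, hence bounded.

Around any point, marked by a subscript $0$, use the coordinates
\begin{gather*}
x^0=L_0(\theta-\theta_0),\qquad x^1=\kappa_0L_0(s-s_0),\qquad x^2=y-y_0-k_0(\theta-\theta_0),\\
x^3=(a-a_0)/L_0,\qquad x^4=(k-k_0)/L_0,\qquad x^5=e^{-s_0}(w-w_0).
\end{gather*}
As $L\geq1$ and $\kappa L\geq\frac14$, they form a chart on a cube of size independent of the point, on which $L/L_0$ and $\kappa/\kappa_0$ are close to $1$. Also $\epsilon^2=\ud x^2-x^4\ud x^0$. The metric is thus uniformly equivalent to the Euclidean one on these cubes. Hence it is complete, and the volume of unit balls is bounded below. With bounded curvature, this gives a lower bound on the injectivity radius \cite{CGT}.
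\end{proof}

In these two examples the equations for $(a,b)$ are superlinear, and we do not claim that the flow is complete.

\section{The vorticity of a morphism}\label{SecVort}

Let $M$ have any dimension and let $U$ be a morphism. For a $1$-form $n$ on $M$, put $\Omega(n)=\ud(UA^{-1}n)^\flat$. Taking the curl in the definition of a morphism and polarizing, we get
\begin{equation}\label{Polar}
\Omega(\D_uAw+\D_wAu)=\Lie_{Uu}\Omega(Aw)+\Lie_{Uw}\Omega(Au).
\end{equation}
For $z\in N$, the map $\Omega_z:n\mapsto\Omega(n)(z)$ is a distributional vector field on $M$ with values in $\Lambda^2T_z^*N$.

\subsection{Finitely many singular points}
For a distributional vector field $\xi$, let $Q_\xi(u)=\langle\xi,\D_uAu\rangle$.

\begin{lemma}\label{Killing}
The form $Q_\xi$ vanishes on the fields supported in an open set $O$ if and only if $\Def\xi=0$ on $O$. If $Q_\xi$ has finite rank, the support of $\Def\xi$ has at most $\operatorname{rank}Q_\xi$ points.
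\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{Bracket}
\langle\xi,\D_un\rangle=\langle[\xi,u],n\rangle .
\end{equation}
With $\delta=\Div\xi$, a second integration by parts yields
\begin{equation}\label{Qxi}
Q_\xi(u)=-\int_M\Big(\Def\xi(u,u)+\tfrac12\delta|u|^2+\tfrac18\delta(\Div u)^2+\tfrac14(\Div u)\,\ud\delta(u)\Big)\ud\!\vol ,
\end{equation}
first for smooth $\xi$ and then by density. Since $\delta$ is the trace of $\Def\xi$, this proves one implication.

Conversely, add the values of \eqref{Qxi} at $v\cos\lambda\phi$ and $v\sin\lambda\phi$, where $v$ is supported in $O$. The coefficient of $\lambda^2$ gives $\int\delta\,(\ud\phi(v))^2=0$. So $\delta$ annihilates the squares of test functions with small support in $O$, and $\delta=0$ on $O$ by polarization. Then $\int\Def\xi(v,v)=0$ for all such $v$, and $\Def\xi=0$ on $O$.

Given $J$ points in the support of $\Def\xi$, we can therefore find $J$ fields with disjoint supports on which $Q_\xi\neq0$. They are mutually $Q_\xi$-orthogonal, so the rank is at least $J$.
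\end{proof}

Let $\xi$ be a component of $\Omega_z$. By \eqref{Polar}, $Q_\xi(u)$ depends only on the $2$-jet of $Uu$ at $z$. Its rank is thus bounded in terms of $\dim N$. It follows that
\[
S_z=\operatorname{supp}\Def\Omega_z
\]
is a finite set of uniformly bounded cardinality. It is also the singular support of $\Omega_z$. For every open set $O\subset M$, the set $\{z:S_z\cap O\neq\emptyset\}$ is open, by continuity of $\Omega(n)$.

Let $J=\max_z\#S_z$. If $J=0$, every $\Omega_z$ is a Killing field. Since $\langle\xi,Au\rangle=\int g(\xi,u)$ for divergence free $\xi$, we then have $\ud(Uu)^\flat=0$ for all $u$ orthogonal to the Killing fields. \emph{To prove Theorems \ref{ThB} and \ref{ThC} we may thus assume $J\geq1$.}

\subsection{The singular points are transported}
Choose $z_0$ with $S_{z_0}=\{x_1,\dots,x_J\}$, and small open balls $B_j$ centred at $x_j$ with disjoint closures. Let
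\[
W=\{z:\ S_z\cap B_j\neq\emptyset\text{ for all }j\},\qquad O=M\setminus\textstyle\bigcup_j\overline{B_j}.
\]
The set $W$ is open. For $z\in W$, maximality of $J$ shows that $S_z$ consists of one point $\theta_j(z)$ in each $B_j$. The maps $\theta_j$ are continuous.

If $d\geq2$, a Killing field $\xi$ extends across an isolated point. Indeed, $(\xi,\nabla\xi)$ is parallel for a smooth connection. It is bounded by Gronwall's lemma along rays. It is then Lipschitz on the punctured ball, and its extension is parallel.

Let $\mathfrak k$ be the space of Killing fields of $M$ if $d\geq2$, and the space of locally constant fields on $O$ if $d=1$. Choose a basis $(\xi_i)$ of $\mathfrak k$ and a dual family $(n_i)$ of $1$-forms supported in $O$. The $2$-forms $c_i=\Omega(n_i)$ are smooth and closed on $N$, and
\begin{equation}\label{Regular}
\Omega_z|_O=\sum_ic_i(z)\,\xi_i\qquad(z\in W).
\end{equation}

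Call $u$ \emph{admissible} if $Au$ has compact support in $O$ and annihilates $\mathfrak k$. Any solution of $Au=0$ near $\bigcup\overline{B_j}$ agrees near this set with an admissible field. To see this, extend it arbitrarily and add a field $v$ supported in $O$. The numbers $\langle\xi_i,Av\rangle=\int g(\xi_i,v)$ can be prescribed at will.

\begin{lemma}\label{Transport}
Let $u$ be admissible and $X=Uu$, with flows $\varphi_t$ and $\psi_t$ respectively. Then $\ud X^\flat=0$ on $W$, and there are smooth vector fields $\sigma_i$ on $M$ such that
\begin{equation}\label{Equiv}
\Lie_X\Omega(n)=\Omega(\D_un)+\sum_i\langle\sigma_i,n\rangle\,c_i\quad\text{on }W .
\end{equation}
Let $z\in W$, and suppose that for $0\leq t\leq T$ the point $\psi_t(z)$ is defined and $\varphi_t(\theta_j(z))\in B_j$ for all $j$. Then $\psi_t(z)\in W$ and $\theta_j(\psi_t(z))=\varphi_t(\theta_j(z))$ for these $t$.
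\end{lemma}

\begin{proof}
By \eqref{Regular}, $\Omega(Au)=0$ on $W$. Let $w=A^{-1}n$. The form $\D_wAu$ is supported in $O$, so \eqref{Regular} and \eqref{Bracket} give
\[
\Omega(\D_wAu)=\sum_i\langle[\xi_i,w],Au\rangle\,c_i\quad\text{on }W.
\]
Each coefficient is the integral of $w$ against a fixed smooth $1$-form, which we write as $A\sigma_i$. It therefore equals $\langle\sigma_i,n\rangle$, and \eqref{Equiv} follows from \eqref{Polar}.

Define $n_t$ by $\langle\xi,n_t\rangle=\langle\varphi_t^*\xi,n\rangle$ for all $\xi$, so that $\partial_tn_t=-\D_un_t$. If $\psi_\tau(z)\in W$ for all $\tau<t$, integrating \eqref{Equiv} gives
\[
\big(\psi_t^*\Omega(n_t)\big)(z)-\Omega(n)(z)=\sum_i\int_0^t\langle\varphi_\tau^*\sigma_i,n\rangle\,(\psi_\tau^*c_i)(z)\,\ud\tau .
\]
As a distribution in $n$, the right-hand side is smooth. Comparing singular supports, we get $S_{\psi_t(z)}=\varphi_t(S_z)$. In particular $\psi_t(z)\in W$. Since $W$ is open, the trajectory has no first exit time in $[0,T]$.
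\end{proof}

\section{Obstructions}\label{SecObs}

\subsection{Proof of Theorem \ref{ThB}}
Assume $J\geq1$. We obtain a contradiction by letting the point $\theta_1$ converge to a sink of $u$.

Let $e_\pm$ be admissible fields equal to $e^{\pm2x}$ on $B_1$ and to $0$ on the other arcs. Let $\nu$ be the image under $\theta_1$ of the finite measure $(|Ue_+|^p+|Ue_-|^p)\,\mu$ on $W$. By Lebesgue's differentiation theorem, there is $x_*\in B_1\setminus\{x_1\}$ such that
\[
\nu([x_*-\varepsilon,x_*+\varepsilon])\leq C\varepsilon\quad\text{for all }\varepsilon>0.
\]
Here and below, $C$ denotes various constants. Let $u$ be the combination of $e_\pm$ equal to $-\sinh2(x-x_*)$ on $B_1$, and let $X=Uu$. For $t\geq0$, the flow $\varphi_t$ maps each $B_j$ into itself, and $|\varphi_t(x)-x_*|\leq e^{-2t}|x-x_*|$ on $B_1$. Lemma \ref{Transport} therefore applies to every forward trajectory starting in $W$, for as long as it exists.

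Let $K\subset W$ be a compact neighbourhood of $z_0$ with $x_*\notin\theta_1(K)$. Let $K_t\subset K$ be the set of points whose trajectory exists up to time $t$. The map $\psi_t$ is injective and preserves $\mu$. It sends $K_t$ into $\{z\in W:|\theta_1(z)-x_*|\leq Ce^{-2t}\}$. Hence
\[
\int_{K_t}|X|^p\circ\psi_t\,\ud\mu\leq Ce^{-2t},\qquad\text{and so}\qquad\int_0^\infty\!\!\int_{K_t}|X|\circ\psi_t\,\ud\mu\,\ud t<\infty
\]
by H\"older's inequality. Almost every forward trajectory from $K$ thus has finite length. Choose $K'\subset K$ of positive measure on which this length is bounded. Since $N$ is complete, the trajectories from $K'$ exist for all $t\geq0$ and stay in one compact set.

On the other hand, the compact sets $\varphi_t(\theta_1(K))$ avoid $x_*$ and shrink to $x_*$. They are pairwise disjoint along some sequence $t_i\to\infty$, and then so are the sets $\psi_{t_i}(K')$. We obtain infinitely many disjoint sets of the same positive measure inside a compact set, which is impossible. \qed

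\subsection{Proof of Corollary \ref{Closed}}
Let $N$ be closed, and let $u$ be orthogonal to the Killing fields. By Theorem \ref{ThB} or Theorem \ref{ThC}, $(Uu)^\flat$ is closed. Then $\nabla_{Uu}Uu$ is a gradient. So $UB(u)$ is a divergence free gradient, and it vanishes.

Fix $z\in N$, and let $\xi$ be a component of the distribution $n\mapsto(UA^{-1}n)(z)$. We have just shown that $Q_\xi$ vanishes on the orthogonal complement of the Killing fields. Thus $Q_\xi$ has finite rank, and $\Def\xi$ has finite support by Lemma \ref{Killing}. Any field can be made orthogonal to the Killing fields by a modification away from this finite set. By \eqref{Qxi}, the modification does not change the value of $Q_\xi$. Hence $Q_\xi=0$, and $\xi$ is Killing. It follows that $Uu(z)=\langle\xi,Au\rangle=0$, componentwise, whenever $u$ is orthogonal to the Killing fields.

Finally, \eqref{Qxi} shows that the projection of a solution onto the Killing fields is constant in time. \qed

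\begin{remark}
The obstruction extends to nonlinear maps at the state of rest. Let $N$ be closed, and let $\mathcal U$ be a $C^1$ map, defined near $0\in\Vect(S_1)$, with $\mathcal U(0)=0$ and sending solutions of CH to solutions of Euler. Then
\[
\ud\mathcal U(\varepsilon u)B(u)+\varepsilon^{-2}\nabla_{\mathcal U(\varepsilon u)}\mathcal U(\varepsilon u)
\]
is a gradient for small $\varepsilon$. Letting $\varepsilon\to0$ shows that $\ud\mathcal U(0)$ is a morphism. Its rank is at most one, so $\mathcal U$ is not an immersion at $0$.
\end{remark}

\section{Future directions}

The existence of linear embeddings in complete and in closed manifolds is settled above. Two finer questions about CH are not. We do not know whether a complete target can have dimension less than five. Nor do we know whether bounded geometry, as in Proposition \ref{Variants}, can be combined with a complete flow, as in Theorem \ref{ThA}.

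The obstructions rest on a comparison of ranks: the vorticity equation at a point is a quadratic form of finite rank, whereas the nonlinearity of \eqref{Hdiv} is local. It would be interesting to apply this comparison to other right-invariant metrics, in the direction of the question in \cite{Forest}.

\appendix
\section{Proof of Theorem \ref{ThC}}

Let $d\geq2$ and $J\geq1$. We keep the notation of Section \ref{SecVort}. For $z\in W$, let $\mathcal A_z$ be the space of fields $u$ that are orthogonal to the Killing fields and satisfy $Au=0$ near $S_z$. Such a field is admissible for sufficiently small balls around $S_z$. Near $\theta_j(z)$ it has the form
\[
u=\nabla h_j,\qquad h_j=\tfrac14\Div u,\qquad\Delta h_j=4h_j ,
\]
and every $J$-tuple $h=(h_j)$ of germs of solutions occurs.

We use the following result of Bers \cite{Bers}: every homogeneous harmonic polynomial on $T_xM$ is the leading Taylor term at $x$ of a local solution of $\Delta h=4h$. The abundance of these solutions is what distinguishes $d\geq2$ from $d=1$.

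\smallskip\noindent\textbf{Step 1: local form of the vorticity.}
On $W$ we have
\[
\Omega(n)=\sum_i\langle\xi_i,n\rangle c_i+\sum_j\Sigma_j(n),
\]
where $\Sigma_j(n)$ is a smooth closed $2$-form, and $n\mapsto\Sigma_j(n)(z)$ is a nonzero distribution supported at $\theta_j(z)$. Its order is lower semicontinuous in $z$, and locally bounded by the Banach-Steinhaus theorem. Hence the set $W'\subset W$ where all these orders are locally constant is open and dense.

The maps $\theta_j$ are smooth on $W'$. Indeed, let $K$ be the order of $\Sigma_j$ near a given point. Choose coordinates, a constant covector $\alpha$ and a component $\ell_z$ of $\Sigma_j$ such that $\ell_z((x^1-\theta_j^1(z))^K\alpha)\neq0$. Then $\vartheta=\theta_j(z)$ solves
\[
\ell_z\big((x^1-\vartheta^1)^K(x^i-\vartheta^i)\,\alpha\big)=0,\qquad i=1,\dots,d .
\]
The Jacobian in $\vartheta$ is triangular and invertible, so the implicit function theorem applies. Thus $\Sigma_j$ is a differential operator along $\theta_j$ with smooth coefficients.

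In Steps 2 to 6 we work locally in $W'$. For $u\in\mathcal A_z$ and $X=Uu$, Lemma \ref{Transport} gives, near $z$,
\begin{equation}\label{Three}
\ud X^\flat=0,\qquad\ud\theta_j(X)=u\circ\theta_j,\qquad\Lie_X\Sigma_j(n)=\Sigma_j(\D_un).
\end{equation}
The last identity is the part of \eqref{Equiv} supported at $\theta_j$. By the second identity, $\Theta=(\theta_1,\dots,\theta_J)$ is a submersion to $M^J$. Call $\ker\ud\Theta$ vertical and its orthogonal complement horizontal. Let $H_a$ be the horizontal lifts of the coordinate fields of a product chart.

A \emph{jet expression} is a sum $P(h)=\sum c_{j,I}\,(\partial^Ih_j)\circ\theta_j$ with smooth coefficients, taken modulo the equations $\Delta h_j=4h_j$. If it has order $l$, its symbols $p_j(\xi)$ are homogeneous polynomials of degree $l$, defined modulo $|\xi|^2$. If they all vanish identically, the order can be lowered. Two facts will be used.
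\begin{itemize}
\item[(a)] If $H$ lifts $\partial/\partial x^1$ on the $j$-th factor, then $HP$ has order $l+1$ and $j$-th symbol $\xi_1p_j$. This symbol is nonzero when $p_j$ is, because $\xi_1$ and $|\xi|^2$ are coprime.
\item[(b)] Jet expressions of distinct orders, each with a nonzero symbol at $z$, define linearly independent functionals on $\mathcal A_z$. This follows from Bers' theorem, since a homogeneous symbol annihilates all harmonic polynomials of its degree only if $|\xi|^2$ divides it.
\end{itemize}

\smallskip\noindent\textbf{Step 2: the maps $\theta_j$ are horizontally conformal.}
Regard $h$ as the function $\sum h_j(x_j)$ on $M^J$. Let $\Gamma$ be the positive symmetric endomorphism that represents $G(H_a,H_b)$ relative to the product metric. By \eqref{Three}, $P_a=X^\flat(H_a)=(\Gamma\,\ud h)_a$ is a jet expression of order one.

Suppose that $T$ is vertical and that $X^\flat(T)=P_T$ is a jet expression. We claim that $P_T$ has order zero. The bracket $[H_a,T]$ is vertical, and since $X^\flat$ is closed,
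\[
X^\flat([H_a,T])=H_aP_T-TP_a ,
\]
where $TP_a$ has order at most one. Suppose $P_T$ had order $l\geq1$ with a nonzero symbol at $z$. By (a), iterated brackets would give jet expressions of orders $l+1,l+2,\dots$ with nonzero symbols. All of them are linear functions of the single vector $Uu(z)$. This contradicts (b) and proves the claim.

Apply the claim to the vertical field $T=[H_a,H_b]$, for which $P_T=H_aP_b-H_bP_a$. The second order symbols give
\[
\xi\wedge\Gamma\xi=|\xi|^2c\qquad\text{for all }\xi\in T^*_{\theta_j}M,
\]
with a $2$-form $c$ independent of $\xi$. Then $c\wedge\xi=0$ for all these $\xi$, so $c\in\Lambda^2T^*_{\theta_j}M$. Hence $\Gamma$ preserves $T^*_{\theta_j}M$. Taking for $\xi$ an eigenvector gives $c=0$. So $\Gamma$ is a scalar $\rho_j>0$ on the $j$-th factor.

It follows that $P_T=\sum_j(\ud\rho_j\wedge\theta_j^*\ud h_j)(H_a,H_b)$. This has order zero only if each $\ud\rho_j$ vanishes on horizontal vectors. In summary,
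\begin{equation}\label{Conformal}
|\theta_j^*\xi|^2=\rho_j^{-1}|\xi|^2,\qquad\nabla\rho_j\text{ is vertical.}
\end{equation}

\smallskip\noindent\textbf{Step 3: replacing $X$ by a local field.}
Let $V_h=\nabla\sum_j\rho_j\,(h_j\circ\theta_j)$. The closed form $(X-V_h)^\flat$ vanishes on horizontal vectors. So locally $X-V_h=\nabla\Psi$, with $H_a\Psi=0$ for all $a$. For fixed $n$, \eqref{Three} gives
\[
\Lie_{V_h}\Sigma_j(n)-\Sigma_j(\D_un)=-\Lie_{\nabla\Psi}\Sigma_j(n).
\]
A component of the left-hand side is a jet expression $P$. The same component of the right-hand side is $\mathcal Q\Psi$, where $\mathcal Q$ is an operator of order at most two with no zeroth order term. We have $H_aP=[H_a,\mathcal Q]\Psi$, and $[H_a,\mathcal Q]$ is an operator of the same kind. Thus all iterated horizontal derivatives of $P$ at $z$ are linear functions of the $1$-jet of $X-V_h$ at $z$. By (a) and (b), $P=0$.

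Now fix $j$, take the other components of $h$ to be zero, and drop the index $j$. For every local solution of $\Delta h=4h$ we have shown that
\begin{equation}\label{Local}
\Lie_{V_h}\Sigma(n)=\Sigma(\D_un),\qquad u=\nabla h .
\end{equation}
Here $V_h$ is the horizontal lift of $u$ plus $h\nabla\rho$. In particular it is $\theta$-related to $u$.

\smallskip\noindent\textbf{Step 4: the principal symbol.}
Let $K$ be the order of $\Sigma$ and $\sigma(\xi)\alpha\in\Lambda^2T_z^*N$ its principal symbol. Identify $T=T^*_{\theta(z)}M$ with its image in $T_z^*N$, and let $E$ be the orthogonal complement. Take $h$ with zero $1$-jet at $\theta(z)$ and an arbitrary traceless Hessian $S$. Then $V_h(z)=0$. By \eqref{Conformal}, the derivative of $V_h$ at $z$ acts by $S$ on $T$ and by $0$ on $E$.

Apply \eqref{Local} to forms $n$ vanishing to order $K$ at $\theta(z)$. It shows that
\[
\sigma:\operatorname{Sym}^KT\otimes T\to\Lambda^2(T\oplus E)
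\]
commutes with the action of $S$. Traceless symmetric matrices generate $\mathfrak{sl}(T)$, so $\sigma$ is $\mathrm{SL}(T)$-equivariant. It is therefore determined by $\sigma(e_1)e_2$, where $(e_i)$ is a basis of $T$. This vector is nonzero and has weight $K\epsilon_1+\epsilon_2$, weights being taken modulo $\epsilon_1+\dots+\epsilon_d$.

Since $\Sigma(n)$ is closed, $e_1\wedge\sigma(e_1)e_2=0$. So $\sigma(e_1)e_2$ is a combination of the $e_1\wedge e_i$, of weight $\epsilon_1+\epsilon_i$, and of an element of $e_1\wedge E$, of weight $\epsilon_1$. Comparing weights leaves two cases:
\begin{enumerate}
\item $K=1$ and $\sigma(\xi)\alpha=R\,\xi\wedge\alpha$, with $R\neq0$;
\item $d=K=2$ and $\sigma(\xi)\alpha=\det(\xi,\alpha)\,\xi\wedge\beta$, with $0\neq\beta\in E$.
\end{enumerate}

\smallskip\noindent\textbf{Step 5: the second case does not occur.}
Suppose that it does. Let $\zeta=(*\ud n)\circ\theta$, and write $n_i$ for the components of $n$ composed with $\theta$. With $\beta$ suitably normalized, $\Sigma(n)-\ud(\zeta\beta)$ is closed and has order at most one.

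Write its symbol as $\xi_1\omega^1+\xi_2\omega^2$. Closedness gives $\omega^l=e_l\wedge\gamma_l$ and $e_1\wedge e_2\wedge(\gamma_2-\gamma_1)=0$. Adding multiples of $e_l$ to $\gamma_l$, we can arrange $\gamma_1=\gamma_2$. Hence there are $1$-forms $\gamma^i$ such that
\[
\Sigma(n)=\ud\varpi(n)+\tau(n),\qquad\varpi(n)=\zeta\beta+n_i\gamma^i,
\]
with $\tau$ of order zero. Since $\tau(n)$ is closed for all $n$, it is a multiple of $\theta^*\!\vol$.

We have $*\ud\D_un=u(*\ud n)+8h*\ud n+4*(\ud h\wedge n)$. It follows that
\[
\Lie_{V_h}\varpi(n)-\varpi(\D_un)=\zeta F^0+n_iF^i,
\]
where $F^0=\Lie_{V_h}\beta-8h\beta$ and
\[
F^i=\Lie_{V_h}\gamma^i-(\partial_lu^i)\gamma^l-4h\gamma^i-4*(\ud h\wedge\ud x^i)\,\beta .
\]
By \eqref{Local}, $\ud(\zeta F^0+n_iF^i)$ is a multiple of $\theta^*\!\vol$ and has order at most one in $n$. Its second order terms give $F^0=0$. Its first order terms then show that each $F^i$ vanishes on $\ker\ud\theta$.

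The restriction of $\Lie_{V_h}\gamma^i$ to $\ker\ud\theta$ depends only on the $1$-jet of $h$. Taking $h$ with zero $1$-jet and invertible Hessian, we find that the $\gamma^l$ vanish on $\ker\ud\theta$ at every point. So do the forms $\Lie_{V_h}\gamma^i$, because $V_h$ preserves $\ker\ud\theta$. Taking now $\ud h\neq0$, we find that $\beta$ vanishes on $\ker\ud\theta$. This contradicts $0\neq\beta\in E$.

We conclude that $\Sigma(n)=R\,\theta^*\ud n$ up to terms of order zero. Evaluate \eqref{Local} at $z$, with $h=1$, $\ud h=0$ and $n=0$ at $\theta(z)$. Then $V_h(z)=\nabla\rho$, the terms of order zero drop out, and $\ud\D_un=\Lie_u\ud n+4\,\ud n$ at $\theta(z)$. We obtain
\begin{equation}\label{Rrho}
\ud R(\nabla\rho)=4R .
\end{equation}

\smallskip\noindent\textbf{Step 6: $R=\rho$.}
Consider the defect
\[
e(n)=\ud\theta(UA^{-1}n)-(A^{-1}n)\circ\theta .
\]
By \eqref{Three}, $e(n)(z)=0$ when $n$ vanishes near $S_z$ and annihilates the Killing fields. So, on forms supported in $B_j$, the operator $e$ is the sum of pairings with Killing fields and of a differential operator $e'$ along $\theta$, of locally finite order.

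Extend all maps complex linearly. Let $n_\lambda=e^{i\lambda\phi}\alpha$, where $\alpha$ is supported in $B_j$ and $\ud\phi\neq0$ on $B_j$. Put $X_\lambda=UA^{-1}n_\lambda$ and $\Phi=\phi\circ\theta$, and let $\alpha_\perp$ be the component of $\alpha$ orthogonal to $\ud\phi$. Pairings of $n_\lambda$ with smooth fields are $O(\lambda^{-\infty})$. Hence
\[
\Div_\mu X_\lambda=0,\qquad\ud X_\lambda^\flat=e^{i\lambda\Phi}\big(i\lambda R\,\theta^*(\ud\phi\wedge\alpha)+O(1)\big),
\]
where the $O(1)$ term is bounded in $C^\infty$ on compact sets.

The operator $(\ud,\Div_\mu)$ has injective symbol. A properly supported left parametrix gives $X_\lambda^\flat=\mathcal P\,\ud X_\lambda^\flat+\mathcal RX_\lambda$, where $\mathcal P$ has principal symbol $-i|\xi|^{-2}\iota_\xi$ and $\mathcal R$ is smoothing. By continuity of $U$, the fields $X_\lambda$ are locally bounded by a power of $\lambda$. All derivatives of $\mathcal RX_\lambda$ are bounded by the same power, so $e^{-i\lambda\Phi}\mathcal RX_\lambda\to0$ in distributions by non-stationary phase. The action of pseudodifferential operators on oscillating functions, together with \eqref{Conformal}, now gives
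\[
e^{-i\lambda\Phi}X_\lambda^\flat\to R\,\theta^*\alpha_\perp\ \text{ in distributions},\qquad e^{-i\lambda\phi}A^{-1}n_\lambda\to\alpha_\perp^\sharp\ \text{ locally uniformly on }B_j .
\]
The second limit follows from the formula for $A^{-1}$. Therefore
\[
e^{-i\lambda\Phi}e'(n_\lambda)\to(R/\rho-1)\,\alpha_\perp^\sharp .
\]
The left-hand side is a polynomial in $\lambda$. Since it converges for all $\phi$ and $\alpha$, the operator $e'$ has order zero. The limit is then independent of $\phi$. But $\alpha_\perp$ does depend on $\phi$, because $d\geq2$. Hence $R=\rho$.

By \eqref{Rrho}, $|\nabla\sqrt\rho|=1$. Together with \eqref{Conformal}, this says that $(\theta,\sqrt\rho)$ is a Riemannian submersion to $\mathcal C(M)$.

\smallskip\noindent\textbf{Step 7: incompleteness.}
By \eqref{Conformal} and Step 6, for $z\in W'$ and every $j$,
\begin{equation}\label{Norm}
|\Sigma_j(n)(z)|=|\ud n(\theta_j(z))|\qquad\text{whenever }n(\theta_j(z))=0 .
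\end{equation}
By density and continuity, \eqref{Norm} holds on all of $W$. Thus each $\Sigma_j$ has order exactly one on $W$, and $W'=W$.

Follow the maximal integral curve of $-\nabla\sqrt{\rho_1}$ in $W$ starting at $z_0$. It has unit speed, and $\sqrt{\rho_1}$ decreases along it at unit rate. Its lifetime is therefore at most $\sqrt{\rho_1(z_0)}$. It is vertical, so $\theta_j=x_j$ along it.

If $N$ were complete, the curve would converge to a point $z_*$. For $n$ supported in $B_j$ and vanishing at $x_j$, passing to the limit in \eqref{Norm} gives
\[
\Big|\Omega(n)(z_*)-\sum_i\langle\xi_i,n\rangle\,c_i(z_*)\Big|=|\ud n(x_j)| .
\]
So $\Omega_{z_*}$ is singular at every $x_j$, which means that $z_*\in W$. The curve could then be continued in $W$, contrary to its maximality. \qed

\end{document}
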